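\documentstyle[12pt]{article}
\begin{document}
\begin{titlepage}
\begin{center}

$\,$ \vspace{2cm}

{\Large Hyperflatness inequalities and the accuracy of non-extensive
statistics for turbulent cascades}

\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{3cm}

\abstract{
Each hyperflatness factor $F_m$ of a turbulent velocity difference
yields an estimate $q_m$ of the Tsallis parameter. We determine what these
estimates imply when the distribution is not known to be of Tsallis form.
We treat a class of models that contains the $\chi^2$, inverse $\chi^2$,
lognormal, log-Poisson and hierarchical models and is closed under cascade
multiplication. In this class either the Tsallis law holds exactly or
$q_2>q_3>q_4>\cdots$. The total variation distance to the Tsallis law of
the same flatness is at most $1.3\,G$, where $G=1-F_3(6-F_2)/(5F_2^2)$.
The constant does not depend on the model or on the number of cascade
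steps, and cannot be lowered below $1.11$. We also obtain a two-sided
bound with an optimal constant, and show that $G$ is superadditive along
the cascade.}

\end{titlepage}

\section{Introduction}

Let $u$ be the velocity difference between two points at distance $r$ in a
turbulent flow, rescaled to variance 1. Its density is far from Gaussian
and cannot at present be computed from the equations of motion. One
therefore fits a simple family of densities, and would like to know from a
few measured moments how good the fit is.

Beck \cite{beck} studied the densities that extremize the Tsallis
entropies \cite{tsallis}. Without skewness corrections (his `free' theory)
they can be written as
\begin{equation}
p_\theta(u)\propto\left(1+\frac{\theta u^2}{2}\right)^{-\frac{1}{q-1}},
\qquad q=\frac{2+5\theta}{2+3\theta}, \label{tsa}
\end{equation}
with the Gaussian as the case $\theta=0$. He showed that their
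hyperflatness factors $F_m=\langle u^{2m}\rangle$ are
\begin{equation}
F_m=(2m-1)!!\prod_{j=1}^{m-1}\frac{1}{1-j\theta},
\qquad (m-1)\theta<1. \label{hyper}
\end{equation}
For any measured $F_m\geq(2m-1)!!$ with $m\geq2$, this equation has exactly
one root $\theta_m\in[0,1/(m-1))$, and eq.~(\ref{tsa}) turns it into an
estimate $q_m$. Beck proposed to judge the accuracy of the theory by the
spread of the curves $q_m(r)$; see \cite{BLS} for measurements. This
criterion is heuristic. For arbitrary distributions it fails, since
finitely many moments do not determine a density.

Later work interpreted eq.~(\ref{tsa}) as a Gaussian whose inverse variance
has a $\chi^2$ distribution \cite{beck01}. Beck and Cohen \cite{BC}
allowed other distributions (`superstatistics'). They showed that the
effective Boltzmann factors all agree with the Tsallis one to second order
in the fluctuations, and computed the third order for several examples.
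Lognormal \cite{cast,beck03,BCS} and hierarchical \cite{SV,mac} models
were found to describe turbulence data well. Gotoh and Kraichnan \cite{GK}
stressed that such densities can be fitted in many ways. To our knowledge
there is no bound on the error of the Tsallis law that holds across these
models, and no general relation between the different $q_m$.

Here we prove both. The central quantity is
\begin{equation}
G=1-\frac{F_3(6-F_2)}{5F_2^2}
=\frac{(\theta_2-\theta_3)(3-2\theta_2-2\theta_3)}
{(1-\theta_3)(1-2\theta_3)}, \label{G}
\end{equation}
which is approximately $3(q_2-q_3)$ for $q$ near 1. For the models of
Section 2, the equalities (\ref{hyper}) become sharp inequalities, and $G$
bounds the error of the whole density. In particular, the single relation
$q_2=q_3$ forces the exact Tsallis law. The full statement is in Section 6.

There are two close precedents in probability theory. Keilson and Steutel
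\cite{KS} showed that the flatness measures how far a Gaussian variance
mixture is from the Gaussian. We go one moment further, and replace the
Gaussian by the Tsallis family. Bourguin et al.\ \cite{BCLT} bounded the
distance to Pearson laws, which include (\ref{tsa}), by the square root of
a combination of moments. Their variables are chaotic eigenfunctions of a
diffusion generator, a hypothesis unrelated to ours. We use Stein's method
\cite{stein,schoutens}, together with two known ideas: a stochastic
ordering can reduce Stein bounds to moments \cite{DLU}, and derivatives of
the solution can be bounded by differentiating the Stein equation
\cite{DGV}.

\section{Models with a fluctuating variance}

We write
\begin{equation}
u=\sqrt{V}\,Z, \label{model}
\end{equation}
where $Z$ is standard Gaussian and $V=1/\beta>0$ is independent of $Z$,
with $\langle V\rangle=1$. The density of $u$ is denoted by $p$. Put
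$M_j=\langle V^j\rangle=F_j/(2j-1)!!$. Throughout we assume $M_2<\infty$
and write $\theta=\theta_2=1-1/M_2$. The Tsallis law $p_\theta$ is
obtained for the variable $V_\theta$ with density
\begin{equation}
w(v)\propto v^{-2-1/\theta}e^{-1/(\theta v)}. \label{w}
\end{equation}

Recall that a Bernstein function is a function on $(0,\infty)$ of the form
\[
T(t)=a+a't+\int_0^\infty(1-e^{-tx})\,\Pi(dx),\qquad a,a',\Pi\geq0 .
\]
These functions are closed under composition, positive mixtures and finite
pointwise limits \cite[Ch.~3]{SSV}. Define
\[
T_j(t)=\frac{\langle V^je^{-t/V}\rangle}{\langle V^{j-1}e^{-t/V}\rangle}.
\]
With the effective Boltzmann factor $B(t)=\langle e^{-\beta t}\rangle$,
the function $T_0=-B/B'$ is the effective temperature at energy $t$. It is
affine in the Tsallis case. We consider two kinds of variables.

\medskip
\noindent{\bf Kind I.} {\em The effective temperature $T_0$ is a Bernstein
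function.}

This holds whenever $\beta$ is a generalized gamma convolution, that is, a
limit in law of sums of independent gamma variables. Indeed, $1/T_0$ then
has the Stieltjes form $a+\int\rho(ds)/(t+s)$, and the reciprocal of a
nonzero function of this form is a Bernstein function
\cite[Thm.~7.3]{SSV}. Examples are the $\chi^2$, inverse $\chi^2$, $F$,
lognormal and generalized inverse Gaussian laws \cite{bond}. So is any sum
of squares of centered, jointly Gaussian variables, with arbitrary
correlations.

\medskip
\noindent{\bf Kind II.} {\em The variable $\ln V$ is infinitely divisible,
and its L\'evy measure vanishes on $(0,\infty)$.}

This covers the lognormal \cite{K62}, log-Poisson \cite{SL} and
log-stable \cite{kida} cascades. The property is preserved under positive
powers, so it can be imposed on $V$ or on the dissipation
$\epsilon_r\propto V^{3/2}$.

\medskip
We call $V$ {\em admissible} if it is a finite product of independent
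factors, each of kind I or II. The factors need not be identically
distributed. The hierarchical models of \cite{SV,mac} are products of
gamma or inverse gamma variables, and hence are admissible. Both kinds are
invariant under rescaling, so we give each factor mean 1.

For an integer $j\geq0$ with $M_j<\infty$, let $V^{(j)}$ have the law of
$V$ reweighted by $v^j/M_j$. The following stability property is known for
generalized gamma convolutions \cite{bond}. We need it for our class.

\medskip
\noindent{\bf Lemma 1.} {\em If $V$ is of kind I, of kind II, or
admissible, then so is $V^{(j)}$.}

\medskip
\noindent{\em Proof.} A product is reweighted factor by factor. For kind
II, the L\'evy measure is multiplied by $e^{jx}$. For kind I, the effective
temperature of $V^{(j)}$ is $T_j$, and by iteration it suffices to treat
$j=1$. The substitution $s=\ln(B(t)/B(z))$ gives
\[
T_1(t)=\int_t^\infty\frac{B(z)}{B(t)}\,dz
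=\int_0^\infty e^{-s}\,T_0(z_s(t))\,ds ,
\]
where $z_s(t)$ solves $dz/ds=T_0(z)$, $z_0=t$. Since $T_0$ is Lipschitz on
$[t,\infty)$, $z_s$ is the pointwise limit of the $n$-fold iterates of
$z\mapsto z+sT_0(z)/n$. These are Bernstein functions. Hence so are $z_s$,
$T_0\circ z_s$ and $T_1$. $\Box$

\section{Constructing a measure of the deviation}

Call $f\in C^2(0,\infty)$ a {\em test function} if
\begin{equation}
|f|+v|f'|+v^2|f''|\leq C(1+v^n) \label{test}
\end{equation}
for some $C$ and some integer $n\geq1$ with $M_{n+1}<\infty$. Define
\begin{equation}
Df=\langle(1-V)f(V)+\theta V^2f'(V)\rangle . \label{D}
\end{equation}
Since $(\theta v^2w)'=(1-v)w$, this functional vanishes for $V=V_\theta$.
For general $V$ it vanishes on affine functions, and if $M_3<\infty$ then
\begin{equation}
D(v^2)=M_2-(1-2\theta)M_3=M_2G. \label{Dv2}
\end{equation}
For $0<b<1$ we introduce the Taylor remainder
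\begin{equation}
R_f(v,b)=f(bv)-f(v)+(1-b)vf'(v)=\int_{bv}^v(s-bv)f''(s)\,ds \label{R}
\end{equation}
and the scale invariant seminorm
\[
\|f\|=\max\left\{\sup_v v^2|f''(v)|,\;
\sup_{v,b}\frac{|R_f(v,b)|}{(1-b)^2}\right\}.
\]
A test function satisfies $|R_f|\leq C'(1+v^n)(1-b)^2$, with $C'$
depending only on $C$. To see this, use the first form of (\ref{R}) for
$b<1/2$ and the second for $b\geq1/2$.

We shall also use the cutoffs $\chi_\varepsilon(v)=\chi(\varepsilon\ln v)$.
Here $\chi$ is smooth with compact support, $0\leq\chi\leq1$, and $\chi=1$
near 0. For $j\geq1$ one has $v^j\chi_\varepsilon^{(j)}=O(\varepsilon)$
uniformly in $v$.

\medskip
\noindent{\bf Proposition 2.} {\em Every admissible $V$ has the following
properties.

{\rm(P1)} $Df\geq0$ for every convex test function $f$.

{\rm(P2)} If $M_3<\infty$, then $G\geq0$ and $|Df|\leq G\|f\|$ for every
test function with $\|f\|<\infty$.}

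\medskip
In this section we prove this for a single factor. It is enough to find
positive measures $K(v,db)$ such that
\begin{equation}
Df=\left\langle\int R_f(V,b)\,K(V,db)\right\rangle \label{rep}
\end{equation}
and such that $k(v)=\int(1-b)^2K(v,db)$ is nondecreasing. Then (P1) is
immediate, and $|Df|\leq\|f\|\langle k(V)\rangle$. For $f=v^2$ the
remainder is $(1-b)^2v^2$. Two nondecreasing functions of $V$ are
positively correlated, so
\[
M_2G=\langle V^2k(V)\rangle\geq M_2\langle k(V)\rangle ,
\]
and (P2) follows.

\medskip
\noindent{\em Kind II.} Let $\sigma^2$ be the Gaussian variance and $\nu$
the L\'evy measure of $\ln V$. For $s\geq0$ the L\'evy--Khintchine formula
and $\langle V\rangle=1$ give
\[
\ln\frac{\langle V^s\rangle}{\langle V^{s+1}\rangle}
=-\sigma^2s-\int_{-\infty}^0(1-e^{sx})(1-e^x)\,\nu(dx).
\]
The right side is the logarithm of the Laplace transform of a nonnegative
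infinitely divisible variable, which we write as $-\ln A$. Thus
$\langle V^s\rangle=\langle V^{s+1}\rangle\langle A^s\rangle$, with
$0<A\leq1$ and $\langle A\rangle=1-\theta$. Take $A$ independent of $V$.
Uniqueness of Mellin transforms yields
$\langle f(V)\rangle=\langle Vf(AV)\rangle$, a relation of the type
studied by Pakes \cite{pakes}. Inserting it into (\ref{D}), we obtain
\[
Df=\langle V\,R_f(V,A)\rangle .
\]
This is eq.~(\ref{rep}), with $k(v)=v\langle(1-A)^2\rangle$.

\medskip
\noindent{\em Kind I.} By Lemma 1, $T_2$ is a Bernstein function. Since
$T_2(0)=M_2$ and $T_2'(0)=M_2-1$, we can write
\[
T_2(t)=M_2+(M_2-1)t-\int(e^{-tx}-1+tx)\,\Pi(dx),
\qquad\int x\,\Pi(dx)<\infty .
\]
We claim that
\begin{equation}
Df=(1-\theta)\int\Pi(dx)
\left\langle(1+xV)\,R_f\!\left(V,\frac{1}{1+xV}\right)\right\rangle .
\label{repI}
\end{equation}
For $f_t(v)=ve^{-t/v}$ with $t>0$, direct calculation gives
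\begin{eqnarray*}
Df_t&=&\langle f_t(V)\rangle\,\big(1+\theta t-(1-\theta)T_2(t)\big),\\
(1+xv)\,R_{f_t}\!\left(v,\frac{1}{1+xv}\right)&=&f_t(v)\,(e^{-tx}-1+tx).
\end{eqnarray*}
So (\ref{repI}) holds for these functions.

Now let $f$ be either some $f_t$ or a $C^2$ function with compact support
in $(0,\infty)$. Then $f(v)=\int_0^v(v-s)f''(s)\,ds$ with $f''$
integrable. The left side of (\ref{repI}) therefore equals
$\int f''N\,ds$, with the bounded function
\[
N(s)=\left\langle\big((1-V)(V-s)+\theta V^2\big)1_{V>s}\right\rangle .
\]
By (\ref{R}), the right side has the form $\int f''\tilde N\,ds$, with
$\tilde N\geq0$ independent of $f$. Since $f_t''(s)=t^2s^{-3}e^{-t/s}$,
uniqueness of Laplace transforms in the variable $1/s$ gives $N=\tilde N$
almost everywhere. This proves (\ref{repI}) for compact support.

For a general test function, apply (\ref{repI}) to $f\chi_\varepsilon$ and
let $\varepsilon\to0$. The bound (\ref{test}) holds uniformly in
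$\varepsilon$, and $(1+xv)(1-b)^2\leq xv$ for $b=1/(1+xv)$. So dominated
convergence applies to both sides. Eq.~(\ref{repI}) has the form
(\ref{rep}) with
\[
k(v)=(1-\theta)\int\frac{x^2v^2}{1+xv}\,\Pi(dx),
\]
which is nondecreasing.

\section{Going down the cascade}

We now show that (P1) and (P2) survive multiplication, with no loss in the
constant. Let $V=UW$, where $U$ and $W$ are independent, have mean 1 and
satisfy (P1) and (P2). Subscripts indicate the variable to which a
quantity belongs. Clearly $\theta=\theta_U+\theta_W-\theta_U\theta_W$.

Suppose first that $M_3<\infty$. Put
$\rho_U=\langle U^2\rangle/\langle U^3\rangle$ and
\[
\Delta_U=\rho_UG_U=\rho_U-1+2\theta_U ,
\]
and similarly for $W$ and $V$. The Cauchy--Schwarz inequality gives
$\rho_U\leq1-\theta_U$, so $0\leq\Delta_U\leq\theta_U$. Using
$\rho_V=\rho_U\rho_W$ and expanding, we find
\[
\Delta_V=\Delta_U\rho_W+\Delta_W\rho_U+2\theta_U\theta_W-\Delta_U\Delta_W .
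\]
Division by $\rho_U\rho_W\leq1$ yields
\begin{equation}
G_{UW}\geq G_U+G_W+\theta_U\theta_W . \label{super}
\end{equation}

Next, without assuming $M_3<\infty$, let $f$ be a test function for $V$.
Define
\[
f_U(v)=\langle f(vW)\rangle,\qquad f_W(v)=\langle Uf(Uv)\rangle .
\]
These are test functions for $U$ and $W$. They are convex if $f$ is, and
their seminorms are at most $\|f\|$. With $\mu=\langle W^2\rangle$, put
$X=\langle(W/\mu-1)\,Wf_W'(W)\rangle$. Writing out the definitions gives
\begin{eqnarray*}
D_Uf_U&=&\langle f(V)-Uf(V)+\theta_UUVf'(V)\rangle,\\
D_Wf_W&=&\langle Uf(V)-Vf(V)+\theta_WV^2f'(V)\rangle,\\
X&=&\langle(1-\theta_W)V^2f'(V)-UVf'(V)\rangle .
\end{eqnarray*}
Hence
\begin{equation}
D_Vf=D_Uf_U+D_Wf_W+\theta_UX. \label{prod}
\end{equation}
Because $\langle(W/\mu-1)W\rangle=0$, we also have
\[
X=\left\langle(W/\mu-1)\,W\big(f_W'(W)-f_W'(\mu)\big)\right\rangle .
\]
This is nonnegative for convex $f$, which proves (P1) for $V$. Moreover
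$|f_W'(W)-f_W'(\mu)|\leq\|f\|\,|1/W-1/\mu|$, so
\[
|X|\leq\|f\|\,\langle(W/\mu-1)^2\rangle=\theta_W\|f\| .
\]
Eq.~(\ref{prod}) now gives
$|D_Vf|\leq(G_U+G_W+\theta_U\theta_W)\|f\|$. By (\ref{super}) this is at
most $G_V\|f\|$. Induction on the number of factors completes the proof of
Proposition 2.

\section{Comparison with the `free' theory}

To convert bounds on $D$ into bounds on densities, we solve
\begin{equation}
(1-v)f+\theta v^2f'=h-c,\qquad c=\langle h(V_\theta)\rangle . \label{stein}
\end{equation}
A solution satisfies $\langle h(V)\rangle-\langle h(V_\theta)\rangle=Df$.
The first two estimates below are independent of $\theta$. We write
$\hat h=h-vh'+\frac12v^2h''$.

\medskip
\noindent{\bf Lemma 3.} {\em Let $0<\theta<1$ and
$h\in C_c^\infty(0,\infty)$. Eq.~(\ref{stein}) has a smooth solution with
$f$, $vf'$ and $v^2f''$ bounded, such that:

{\rm(i)} $\sup v^2|f''|\leq\frac12\sup v^3|h'''|$;

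{\rm(ii)} if an interval of length $L$ contains all values of $h$ and
$\hat h$, then $|R_f(v,b)|\leq(1-b)L$;

{\rm(iii)} if $\theta<1/2$, then $\sup|f''|\leq\sup|h'''|/(3-6\theta)$.}

\medskip
\noindent{\em Proof.} Take
\[
f(v)=\frac{1}{\theta v^2w(v)}\int_0^v(h-c)\,w\,ds
=-\frac{1}{\theta v^2w(v)}\int_v^\infty(h-c)\,w\,ds .
\]
To the left and to the right of the support of $h$ this equals,
respectively,
\[
-c\int_0^\infty(1+\theta sv)^{1/\theta}e^{-s}ds
\qquad\mbox{and}\qquad
\frac{c}{\theta v}\int_0^1s^{1/\theta}e^{(1-s)/(\theta v)}ds .
\]
So $f$ is smooth up to $v=0$, with $f(0)=-c$. Near infinity it is a smooth
function of $1/v$ that vanishes at infinity. In particular $vf'$ and
$v^2f''$ tend to 0 at both ends. Differentiating (\ref{stein}) three times
gives
\begin{equation}
\theta v^2f''''+\big(1-(1-6\theta)v\big)f'''-(3-6\theta)f''=h'''.
\label{third}
\end{equation}

(i) Put $z=v^2f''$. At a point where $z'=0$, eq.~(\ref{third}) becomes
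\[
\theta z''-\frac{2+v}{v^3}\,z=h''' .
\]
At a positive maximum $z''\leq0$, so $z\leq v^3|h'''|/2$ there. A negative
minimum is treated in the same way.

(ii) Put $g=f-vf'$. Applying $1-v\partial_v+\frac12v^2\partial_v^2$ to
(\ref{stein}), we obtain a closed equation for $g$:
\[
g-\frac v2\Big(\theta v^2g''+\big(1-(1-\theta)v\big)g'\Big)=\hat h-c .
\]
Thus $g+c\leq\hat h$ at an interior maximum and $g+c\geq\hat h$ at an
interior minimum. The limits of $g+c$ at the two ends are $0$ and $c$,
which lie in the given interval. Hence the oscillation of $g$ is at most
$L$. Since $g'=-vf''$, integration by parts in (\ref{R}) gives
\[
R_f(v,b)=\int_{bv}^v\frac{bv}{s^2}\,\big(g(s)-g(v)\big)\,ds .
\]
The weight $bv/s^2$ has total mass $1-b$.

(iii) The function $f''$ is continuous at 0 and vanishes at infinity. At a
positive maximum the first two terms of (\ref{third}) are nonpositive.
This includes a maximum at $v=0$, where $f'''(0)\leq0$. Hence
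$(3-6\theta)f''\leq|h'''|$ there. A negative minimum is treated in the
same way. $\Box$

\section{Error bounds for the measured $q(r)$}

We add one estimate of low order to Beck's list,
\begin{equation}
\theta_1=\langle(u^2-1)\ln u^2\rangle-2=\langle(V-1)\ln V\rangle
\in[0,\infty]. \label{theta1}
\end{equation}
The two expressions agree because $\langle(Z^2-1)\ln Z^2\rangle=2$. For
the Tsallis law, integration by parts gives $\theta_1=\theta$. Let $H_n$
be the Hermite polynomials with leading coefficient 1 for the standard
Gaussian weight.

\medskip
\noindent{\bf Theorem.} {\em Let $u=\sqrt V Z$ with $V$ admissible and
$F_2<\infty$. Let $p_\theta$ be the Tsallis law with the same variance and
flatness, and let $d=\frac12\int|p-p_\theta|\,du$.

{\rm(a)} Whenever $(m-1)\theta<1$, the factor $F_m$ is finite and does not
exceed its Tsallis value (\ref{hyper}). Either $p=p_\theta$, or
\begin{equation}
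\theta_1>\theta_2>\theta_3>\cdots,\qquad\mbox{and hence}\qquad
q_2>q_3>q_4>\cdots, \label{order}
\end{equation}
as far as the moments exist.

{\rm(b)} One has
\begin{equation}
d\leq0.44\,(\theta_1-\theta_2), \label{low}
\end{equation}
and, if $F_3<\infty$,
\begin{equation}
d\leq1.3\,G. \label{main}
\end{equation}

{\rm(c)} If $F_2<6$, let $F_3^*=5F_2^2/(6-F_2)$ be the Tsallis value of
$F_3$. Then
\begin{equation}
F_3^*-F_3\;\leq\;\int u^6\,|p-p_\theta|\,du\;\leq\;\Lambda\,(F_3^*-F_3),
\label{two}
\end{equation}
where $\Lambda=\langle Z^6|H_6(Z)|\rangle/720\approx2.8$.}

\medskip
If $\theta=0$ then $V=1$ and there is nothing to prove. So let $\theta>0$.

\medskip
\noindent{\em Proof of (b).} Let $\varphi_v$ be the centered Gaussian
density of variance $v$, $\varphi=\varphi_1$, and $\Phi$ its distribution
function. The distance $d$ is the supremum of
$|\langle h(V)\rangle-\langle h(V_\theta)\rangle|$ over the functions
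$h(v)=\int\psi\varphi_v\,du$, where $0\leq\psi\leq1$ and $\psi$ is smooth
with compact support. The heat equation gives
\begin{equation}
\partial_v^j\varphi_v(u)=(2v)^{-j}H_{2j}(u/\sqrt v)\,\varphi_v(u).
\label{heat}
\end{equation}
So every $v^jh^{(j)}$ is bounded. Since $H_6(Z)$ has mean zero,
\[
\frac12v^3|h'''|\leq\kappa:=\frac{\langle|H_6(Z)|\rangle}{32}.
\]
The positive zeros of $H_6$ are $x_i\approx0.6167$, $1.8892$, $3.3243$,
and $H_6\varphi=-(H_5\varphi)'$. Therefore
\[
\langle|H_6(Z)|\rangle=4\sum_i|H_5(x_i)|\varphi(x_i)
\approx4\,(2.307+1.006+0.141),
\]
which gives $\kappa<0.433$.

Eq.~(\ref{heat}) also shows that
\[
\hat h(v)=\langle\psi(\sqrt vZ)P(Z)\rangle,\qquad
P(x)=\frac{x^4-10x^2+15}{8}.
\]
Here $\langle P(Z)\rangle=1$. Thus $h$ and $\hat h$ take their values in
$[-\eta,1+\eta]$, where $\eta$ is the mean of the negative part of $P(Z)$.
The polynomial $P$ is negative for $5-\sqrt{10}<x^2<5+\sqrt{10}$, and
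$P\varphi$ has the antiderivative $\Phi(x)+x(7-x^2)\varphi(x)/8$. This
gives $\eta\approx2\,(1.0516-0.9951)=0.113$, so $1+2\eta<1.23$.

We apply Lemma 3 to $h\chi_\varepsilon$. The cutoff changes the above
bounds by $O(\varepsilon)$. For small $\varepsilon$ the solution therefore
satisfies $v^2|f''|\leq0.44$. By (\ref{R}) and Lemma 3(ii),
\[
\frac{|R_f(v,b)|}{(1-b)^2}\leq
\min\left\{0.44\,\ell(b),\;\frac{1.23}{1-b}\right\},
\]
where
\[
\ell(b)=\frac{\ln(1/b)-1+b}{(1-b)^2}
=\int_0^1\frac{s\,ds}{(b+(1-b)s)^2}.
\]
The function $\ell$ is decreasing and $\ell(0.05)<2.3$. We use the first
bound for $b\geq0.05$ and the second for $b<0.05$, and obtain
$\|f\|\leq1.3$. Property (P2) gives $|Df|\leq1.3\,G$. Letting
$\varepsilon\to0$ and taking the supremum over $\psi$ proves (\ref{main}).

For (\ref{low}) we may assume $\theta_1<\infty$. The functions
$E_\pm=-0.44\ln v\pm f$ are convex. For $\delta>0$, the shifted functions
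$E_\pm(v+\delta)$ are convex test functions, so (P1) applies to them. As
$\delta\to0$, the integrands in (\ref{D}) are dominated by a multiple of
$|1-V|(1+|\ln V|)+V$, which is integrable. Hence $DE_\pm\geq0$. Since
$D(-\ln v)=\theta_1-\theta_2$, this says
$|Df|\leq0.44\,(\theta_1-\theta_2)$, and (\ref{low}) follows as before.

\medskip
\noindent{\em Proof of (a).} Suppose $M_j<\infty$ for some $j\geq2$. Then
$f=v^j/(1+\delta v)$ is a test function. It is convex, being the product
of the nonnegative, nondecreasing convex functions $v^{j-2}$ and
$v^2/(1+\delta v)$. Also $vf'\leq jf$. So (P1) gives
$\langle f(V)\rangle\geq(1-j\theta)\langle Vf(V)\rangle$. If $j\theta<1$,
monotone convergence as $\delta\to0$ yields
$M_{j+1}\leq M_j/(1-j\theta)$. Induction proves the first assertion.

Now suppose $p\neq p_\theta$. By (b) we have $\theta_1>\theta_2$, and
$G>0$ if $M_3<\infty$. Put $Q_j=M_j/M_{j+1}$. The variable $V^{(j)}$,
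rescaled to mean 1, is admissible by Lemma 1. Its value of $G$ is
\[
\frac{Q_j-2Q_{j+1}+Q_{j+2}}{Q_{j+2}},
\]
and this is nonnegative by Proposition 2. So the sequence $Q_j$ is convex
as far as it is defined. Since $Q_0=1$, the numbers $s_j=(1-Q_j)/j$ are
nonincreasing. Moreover $s_1=\theta_2$ and $s_1-s_2=Q_2G/2>0$.

Let $m\geq2$ and $M_{m+1}<\infty$. By definition,
\[
\prod_{j=1}^{m-1}(1-j\theta_m)=\frac{1}{M_m}=\prod_{j=1}^{m-1}(1-js_j).
\]
For $m\geq3$ this implies $\theta_m>s_{m-1}\geq s_m$, and for $m=2$ we have
$\theta_2=s_1>s_2$. If $m\theta_m\geq1$, then
$\theta_{m+1}<1/m\leq\theta_m$. Otherwise
\[
\prod_{j=1}^{m}(1-j\theta_m)<\frac{1-ms_m}{M_m}=\frac{1}{M_{m+1}},
\]
and again $\theta_{m+1}<\theta_m$. This proves (\ref{order}).

\medskip
\noindent{\em Proof of (c).} Here $\theta<1/2$, so $F_3<\infty$ by (a). The
lower bound is the triangle inequality. For the upper bound, take
$h(v)=\int u^6\psi\varphi_v\,du$ with $\psi$ smooth, compactly supported
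and $|\psi|\leq1$. By (\ref{heat}), $|h'''|\leq90\Lambda$ and
$v^jh^{(j)}=O(v^3)$. So the third derivative of $h\chi_\varepsilon$ is at
most $90\Lambda+O(\varepsilon)$ in modulus. Lemma 3(iii) gives
\[
|f''|\leq J:=\frac{90\Lambda+O(\varepsilon)}{3-6\theta}.
\]
The test functions $\frac12Jv^2\pm f$ are convex, so
$|Df|\leq\frac12JM_2G$ by (P1) and (\ref{Dv2}). Finally,
$M_2G/(1-2\theta)=(F_3^*-F_3)/15$. Letting $\varepsilon\to0$ and taking the
supremum over $\psi$ gives (\ref{two}). $\Box$

\medskip
The right sides of all these bounds can be read off from measured averages
at each distance $r$, without choosing a particular model. Eq.~(\ref{low})
is the useful one when the flatness is large or the sixth moment is poorly
known. For example, let $V$ be lognormal and let $s^2$ be the variance of
$\ln V$. Then $\theta_1=s^2$ and $\theta_2=1-e^{-s^2}$. At flatness
$F_2=4$ we obtain $d<0.017$. The lognormal and Tsallis models then assign
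probabilities differing by less than $0.017$ to every event, although
their far tails are quite different.

\section{Some remarks on sharpness, skewness and scaling}

The linear dependence on $G$ cannot be improved, and the constant in
(\ref{main}) is close to the best possible. Take the log-Poisson variable
$V=e^{\lambda(1-b)}b^{\cal N}$, where ${\cal N}$ is Poisson with mean
$\lambda$. It is admissible for $0<b<1$. As $\lambda\to0$ with $b$ fixed,
\[
\theta=\lambda(1-b)^2+O(\lambda^2),\qquad G=\lambda(1-b)^3+O(\lambda^2).
\]
The variable $V_\theta$ has mean 1, variance $\theta+O(\theta^2)$ and third
absolute central moment $O(\theta^{3/2})$. For bounded smooth $h$, Taylor
expansion at $v=1$ therefore gives
\begin{equation}
\frac{\langle h(V)\rangle-\langle h(V_\theta)\rangle}{G}\to
\frac{h(b)-h(1)+(1-b)h'(1)-\frac12(1-b)^2h''(1)}{(1-b)^3}. \label{lim}
\end{equation}
Let $h(v)=\int_S\varphi_v\,du$ with $S=\{P<0\}\cup[-\delta,\delta]$. As
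$b\to0$, the right side tends to $1-\int_SP\varphi\,du$, and this tends to
$1+\eta$ as $\delta\to0$. So the best constant in (\ref{main}) lies between
$1.11$ and $1.3$. We have not determined it exactly.

For $b\to1$ the right side of (\ref{lim}) tends to $-h'''(1)/6$. For the
functions $h$ used in the proof of (c), the supremum of $|h'''(1)|$ is
$90\Lambda$. Also $(F_3^*-F_3)/G\to15$. Hence the constant $\Lambda$ in
(\ref{two}) is optimal.

Some hypothesis on $V$ is necessary. For $0<\theta<1/2$, two-point Gauss
quadrature for the weight (\ref{w}) gives a positive two-valued variable
with the same first three moments as $V_\theta$. It has $q_2=q_3$, but $u$
is not Tsallis distributed. Nor can upward jumps be allowed in kind II: the
log-Poisson example with $b>1$ and small $\lambda$ has $G<0$, which
reverses the order of $q_2$ and $q_3$.

Skewness can be included when it resides in the local variable. Let
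$u=\sqrt V\,Y$, where $Y$ is independent of $V$ and has variance 1. Suppose
that its density $\varrho$ is $C^3$, with $y^j\varrho^{(j)}$ integrable for
$j\leq3$. Define $\theta_m$ and $G$ from the reduced factors
$M_m=F_m/\langle Y^{2m}\rangle$, for those $m$ where these make sense. The
ordering $q_2>q_3>\cdots$ for $V$ not distributed as $V_\theta$ concerns
$V$ alone, and is unchanged. Put
$\varrho_v(u)=v^{-1/2}\varrho(u/\sqrt v)$ and, at $v=1$,
\[
\kappa_Y=\frac14\int|\partial_v^3\varrho_v|\,du,\qquad
L_Y=\int\left|\left(1-\partial_v+\frac12\partial_v^2\right)
\varrho_v\right|du .
\]
The proof of (\ref{main}) goes through with $\kappa_Y$ and $L_Y$ in place
of $\kappa$ and $1+2\eta$. Splitting at $b=1/2$, where $\ell(b)<1$, we find
that the total variation distance between $u$ and $\sqrt{V_\theta}\,Y$ is
at most $\max\{\kappa_Y,2L_Y\}\,G$. The skewness of $Y$ need not be small.

Eq.~(\ref{super}) also connects different scales. Suppose that $V$ at a
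distance $r'<r$ is obtained from an admissible $V$ at distance $r$ by an
independent admissible multiplier, and that $F_3(r')<\infty$. Then
\begin{equation}
G(r')\geq G(r)+\left(1-\frac{3}{F_2(r)}\right)
\left(1-\frac{F_2(r)}{F_2(r')}\right). \label{scales}
\end{equation}
Thus, once the statistics is non-Gaussian, every further nontrivial cascade
step strictly increases $G$ and so excludes an exact Tsallis law at the
smaller scale.

Our results do not determine the scaling exponents $\zeta_m$. Nor do we
derive the representation (\ref{model}) or admissibility from the
Navier--Stokes equation. These assumptions can, however, be tested with
low-order data: a significant violation of (\ref{order}) would rule out
all admissible models with a Gaussian local variable at once, and a
violation of (\ref{scales}) would rule out all cascades built from them.

\begin{thebibliography}{99}
\bibitem{beck} C. Beck, {\em Non-extensive statistical mechanics approach
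to fully developed hydrodynamic turbulence}, arXiv:cond-mat/0005408
\bibitem{tsallis} C. Tsallis, J. Stat. Phys. {\bf 52}, 479 (1988)
\bibitem{BLS} C. Beck, G.S. Lewis, H.L. Swinney, Phys. Rev. E {\bf 63},
035303(R) (2001)
\bibitem{beck01} C. Beck, Phys. Rev. Lett. {\bf 87}, 180601 (2001)
\bibitem{BC} C. Beck, E.G.D. Cohen, Physica A {\bf 322}, 267 (2003)
\bibitem{cast} B. Castaing, Y. Gagne, E.J. Hopfinger, Physica D {\bf 46},
177 (1990)
\bibitem{beck03} C. Beck, {\em Superstatistics in hydrodynamic turbulence},
arXiv:physics/0303061
\bibitem{BCS} C. Beck, E.G.D. Cohen, H.L. Swinney, Phys. Rev. E {\bf 72},
056133 (2005)
\bibitem{SV} D.S.P. Salazar, G.L. Vasconcelos, {\em Stochastic dynamical
model of intermittency in fully developed turbulence}, arXiv:1010.1289
\bibitem{mac} A.M.S. Mac\^edo et al., {\em Universality classes of
fluctuation dynamics in hierarchical complex systems}, arXiv:1702.05670
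\bibitem{GK} T. Gotoh, R.H. Kraichnan, {\em Turbulence and Tsallis
statistics}, arXiv:nlin/0305040
\bibitem{KS} J. Keilson, F.W. Steutel, Ann. Probab. {\bf 2}, 112 (1974)
\bibitem{BCLT} S. Bourguin, S. Campese, N. Leonenko, M.S. Taqqu, {\em Four
moments theorems on Markov chaos}, arXiv:1802.06092
\bibitem{stein} C. Stein, {\em Approximate Computation of Expectations},
IMS, Hayward (1986)
\bibitem{schoutens} W. Schoutens, J. Math. Anal. Appl. {\bf 253}, 515 (2001)
\bibitem{DLU} F. Daly, C. Lef\`evre, S. Utev, Adv. Appl. Probab. {\bf 44},
343 (2012)
\bibitem{DGV} C. D\"obler, R.E. Gaunt, S.J. Vollmer, Electron. J. Probab.
{\bf 22}, no.~96 (2017)
\bibitem{SSV} R.L. Schilling, R. Song, Z. Vondra\v{c}ek, {\em Bernstein
Functions}, 2nd ed., de Gruyter, Berlin (2012)
\bibitem{bond} L. Bondesson, {\em Generalized Gamma Convolutions and
Related Classes of Distributions and Densities}, Springer, New York (1992)
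\bibitem{K62} A.N. Kolmogorov, J. Fluid Mech. {\bf 13}, 82 (1962)
\bibitem{SL} Z.-S. She, E. L\'ev\^eque, Phys. Rev. Lett. {\bf 72}, 336
(1994); B. Dubrulle, Phys. Rev. Lett. {\bf 73}, 959 (1994)
\bibitem{kida} S. Kida, J. Phys. Soc. Jpn. {\bf 60}, 5 (1991)
\bibitem{pakes} A.G. Pakes, J. Statist. Plann. Inference {\bf 63}, 285
(1997)
\end{thebibliography}

\end{document}
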